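\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Lattice-switch Monte Carlo in the thermodynamic limit:\\
a complete error bound for close-packed hard spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a lattice-switch procedure for the entropy difference between two
periodic stackings of hard spheres in the close-packed limit, and prove a bound
on its total error: statistical, equilibration and finite-size. We show that the
entropy per particle of a periodic box of $N$ spheres lies within
$(\ln N)^{O(1)}/N$ of its bulk value. The proof shows how a crystal with no
restoring forces acquires elastic rigidity, and how a weak tether screens its
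boundary conditions. We replace the adaptive multicanonical weights by a schedule
of tethers fixed in advance, sampled by event-driven dynamics. The bulk
{\it fcc}--{\it hcp} entropy difference is then determined to within
$\varepsilon$ in $\varepsilon^{-2}$ operations, up to logarithms. This is the rate
of ideal independent sampling, attained from a cold start, for the infinite
crystal, with no extrapolation ansatz. The work is analytical; no simulations are
reported.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that we are given two ways of stacking hard spheres, and a tolerance
$\varepsilon$. How much computation does it take to find, within $\varepsilon$ and
with stated confidence, the difference $\Delta s$ between the entropies per
particle of the two infinite crystals? A simulation answers a narrower question.
It examines a finite box for a finite time. Its error bar describes the scatter of
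its data, and leaves out both incomplete equilibration and finite size.

The established strategies take two forms. One connects each structure to a
reference system, usually an Einstein crystal \cite{FL}. The other connects the
structures to one another. The lattice switch of Bruce, Jackson, Ackland and
Wilding \cite{BJAW,BWA} is of the second kind, and remains in use \cite{Moro}. It
exchanges one lattice for the other at fixed displacements, and uses multicanonical
weights to reach the `gateway' configurations for which the exchange is allowed.
At close packing it gave $\Delta s_{fcc,hcp}=125(3)\times10^{-5}$ for 1728
spheres \cite{BJAW}, and $115(4)\times10^{-5}$ in the hands of Mau and Huse
\cite{MH}. The most precise bulk estimate known to us is Elser's,
$116.4(8)\times10^{-5}$, obtained by integration from a harmonic crystal
\cite{Elser}.

None of these calculations comes with a bound on its total error. In
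Ref.~\cite{BJAW} the weights are found by iteration, and the thermodynamic limit
is inferred from the agreement of different sizes. Ref.~\cite{Elser} fits an assumed
exponential form to the anharmonic size dependence. The customary corrections of
order $(\ln N)/N$ and $1/N$ rest on harmonic theory and numerical evidence
\cite{Polson}.

Rigorous methods have been far less efficient. At close packing a configurational
weight is the volume of a polytope \cite{SW}, for which there are polynomial-time
sampling and volume algorithms \cite{volume,Gu}. But the usual cut-and-paste
argument controls the finite-size error only to surface order, $N^{-1/3}$. One then
needs $N\sim\varepsilon^{-3}$ particles, and even a linear-time volume algorithm
would cost $\varepsilon^{-3}$. Quantitative results for gradient fields with smooth,
uniformly convex potentials \cite{homog} do not apply, since the hard-sphere
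potential is everywhere either flat or infinite.

This paper has two objectives. The first is to prove that, for every periodic
stacking, the entropy per particle $s_L$ of a periodic box of $N=L^3$ spheres obeys
\[
|s_L-s_\infty|\le (\ln N)^{O(1)}/N
\]
(Theorem~\ref{th:size}). Surface and edge terms are thus absent. The second is to
give a lattice switch that determines the bulk $\Delta s$ to within $\varepsilon$
in $\varepsilon^{-2}(\ln\varepsilon^{-1})^{O(1)}$ operations, all errors included
(Theorem~\ref{th:cost}). We know of no earlier proof of either statement.

Both rest on tethering each sphere to its site with a spring of strength $\kappa$.
A strong tether makes almost every configuration a gateway. A very weak one, with
$\kappa$ only slightly above $L^{-2}$, already prevents a sphere from sensing the
size of the box. Yet it affects only a few long-wavelength modes, and can be
removed at almost no cost in total entropy.

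Several ingredients are borrowed. The tether is that of Frenkel and Ladd \cite{FL},
and annealed ratio estimators are standard in volume computation \cite{volume}.
The fast relaxation of reflected Hamiltonian dynamics was established, for smooth
convex domains, by Eberle and L\"orler \cite{EL}. We use the Helffer--Sj\"ostrand
equation with weights of Combes--Thomas type \cite{HS}, and Gaussian conditioning
in the spirit of Klartag and Lehec \cite{KL}. The main new step is to make such
estimates control the finite-size entropy in the presence of hard walls.

Section~\ref{sec:form} defines the model and the path between the structures.
Section~\ref{sec:impl} specifies the algorithm. Section~\ref{sec:res} contains the
results and their proofs, with two lemmas deferred to appendices.
Section~\ref{sec:disc} reviews what has and has not been achieved.

\section{Formulation}\label{sec:form}

\subsection{The model system}

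Fix a stacking $\alpha$ of close-packed layers that repeats after $q$ layers; $q=6$
serves for both {\it fcc} and {\it hcp}. We give each site coordinates
$(x^1,x^2,x^3)$. The first two refer to primitive vectors of a layer, and the third
counts layers. A nearest-neighbor bond changes each coordinate by at most 1. A
periodic box with integer sides $L_1,L_2,L_3$, where $q$ divides $L_3$, has
$N=L_1L_2L_3$ sites and $6N$ bonds. The lattice translations divide the sites into
$q$ classes. Unless we say otherwise, all three sides equal $L$. Throughout, $L$ is
large, and $C,c$ are positive constants depending only on the stacking.

We use the close-packed representation of Ref.~\cite{BJAW}. Sphere $i$ has a scaled
displacement $u_i\in\mathbb R^3$, and the bond $b=\{i,j\}$ has the gap
\begin{equation}
g_b=1+n_{ij}\cdot(u_i-u_j)\equiv 1+B_b\cdot u ,
\end{equation}
where $n_{ij}$ is the unit vector from site $j$ to site $i$. Let $B$ be the matrix
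with rows $B_b$; then $|B_b|^2=2$ and $\|B\|^2\le24$. We fix the center of mass by
working in $V=\{u:\sum_iu_i=0\}$. The allowed configurations form the polytope
$P_\alpha=\{u\in V: g_b\ge0\text{ for all }b\}$. The quantities of interest are
\begin{equation}
s_L(\alpha)=\frac1N\ln{\rm vol}\,P_\alpha,\qquad
\mathcal R_{\alpha\beta}=\frac{{\rm vol}\,P_\alpha}{{\rm vol}\,P_\beta}.
\end{equation}

Two geometrical facts will be needed. First, the twelve bond vectors at a site sum
to zero, so $\sum_bg_b=6N$. Second,
\begin{equation}\label{korn}
\sum_{\{i,j\}}|u_i-u_j|^2\le C|Bu|^2 .
\end{equation}
To see this, note that the bonds are the edges of a tiling by tetrahedra and
octahedra. Split each octahedron into tetrahedra and interpolate $u$ affinely. Each
tile is infinitesimally rigid, so the strain in it is bounded by the extensions of
its edges. Korn's inequality for periodic fields,
$\int|\nabla u|^2\le2\int|{\rm sym}\nabla u|^2$, gives Eq.~(\ref{korn}).

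Thus $H=B^TB$ dominates a multiple of the graph Laplacian. Its ordered eigenvalues
on $V$ satisfy
\begin{equation}\label{spec}
\lambda_j\ge c\,(j/N)^{2/3},
\end{equation}
and $H\ge c$ on the translation-invariant vectors of $V$. In particular $P_\alpha$
has diameter at most $CN^{4/3}$.

\subsection{The tethered lattice switch}

For $\kappa\ge0$ define
\begin{equation}
Z(\kappa)=e^{\Phi(\kappa)}=\int_{P_\alpha}e^{-\kappa|u|^2/2}\,du ,
\end{equation}
and let $\mu_\kappa$ be the corresponding probability measure. For an unconstrained
Gaussian configuration, a given gap is negative with probability at most
$e^{-\kappa/4}$. With probability at least $1-12Ne^{-\kappa/4}$, such a configuration
is therefore allowed in \emph{both} structures: it is a gateway. Our path tightens
the tether in one structure, switches lattices, and releases it in the other.

In the proofs we also use \emph{free} measures. These live on $\mathbb R^{3N}$, with
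the same constraints, and have density
$\rho\propto\exp(-\frac12\sum_i\kappa_i|u_i|^2)$ with all $\kappa_i>0$. For a uniform
tether the free measure is $\mu_\kappa$ times an independent Gaussian center of
mass. The gaps then have the same law in both.

Let $p_b$ be the probability density of $g_b$ at contact. Integrating
$\nabla\cdot(u\rho)$ over the allowed region gives the virial identity
\begin{equation}\label{virial}
\sum_bp_b+\sum_i\kappa_i\av{|u_i|^2}=3N .
\end{equation}
For a uniform tether, translation invariance then yields
\begin{equation}\label{apriori}
\av{g_b}\le6q,\qquad p_b\le3q,\qquad\kappa\av{|u_i|^2}\le3q .
\end{equation}

\subsection{Consequences of convexity}

All these measures are log-concave. We use the following standard results for a
log-concave density $\rho=e^{-U}$ on $\mathbb R^k$, with covariance matrix $G$.

\begin{enumerate}
\item[(S1)] Its marginals are log-concave. Any seminorm $X$ of the variables obeys
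$\Pr(X>t\av X)\le Ce^{-ct}$ \cite{PB}.
\item[(S2)] If $U-\kappa|u|^2/2$ is convex, then
$\Var f\le\kappa^{-1}\av{|\nabla f|^2}$ \cite{BL}.
\item[(S3)] $\Var f\le C\ln(k+1)\,\av{\nabla f\cdot G\nabla f}$ \cite{Klartag}.
\item[(S4)] Suppose $U$ is smooth on a bounded convex domain supporting $\rho$, and
put $\mathcal L=\nabla^2-\nabla U\cdot\nabla$. If $\av F=0$, the Neumann solution of
$-\mathcal L\phi=F$ lies in the Sobolev space $H^2$, and
$\av{\|{\rm Hess}\,\phi\|^2}\le\av{F^2}$ in the Hilbert--Schmidt norm \cite{Grisvard}.
\item[(S5)] $\max\rho\le e^{k-\mathcal S}$, where $\mathcal S=-\int\rho\ln\rho$
\cite{BM}.
\end{enumerate}

\section{Implementation}\label{sec:impl}

\subsection{Monte Carlo procedures}

The elementary move at tether strength $\kappa>0$ is a \emph{flight}. Draw a standard
Gaussian velocity $v\in V$, and an exponentially distributed duration of mean
$\kappa^{-1/2}$. For this duration follow $\ddot u=-\kappa u$. Whenever a gap $g_b$
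closes, replace $v$ by $v-(B_b\cdot v)B_b$; the two spheres simply exchange velocity
components along their bond. At the end, discard the velocity. The move preserves
$\mu_\kappa$.

Between collisions each gap is a constant plus a sinusoid, so collision times are
explicit. With the usual event queue \cite{AW}, a collision costs $O(\ln N)$
operations. We count exact real arithmetic, elementary functions and standard random
variates at unit cost. In equilibrium the collision rate is
$\sum_bp_b/\sqrt\pi\le2N$, by Eq.~(\ref{virial}). The mean cost of an equilibrium
flight is therefore
\begin{equation}\label{flight}
O\big(N(1+\kappa^{-1/2})\ln N\big).
\end{equation}

\subsection{Calculating the weights}\label{sec:weights}

Let $0<\delta\le1$ be the error allowed in $\ln\mathcal R_{\alpha\beta}$. Set
\begin{equation}
\Gamma=N\ln^5N,\qquad\theta=\frac{\delta}{10\Gamma},\qquad
\kappa_j=j^2\theta\quad(1\le j\le J),
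\end{equation}
where $J$ is the least integer with $\kappa_J\ge4\ln(1200N/\delta)$. (Here $j$ labels
stages.) The tether \emph{frequencies} are equally spaced. Set also
$m=\lceil10^4J/\delta\rceil$, $T=Jm$ and $n=\lceil70\ln T\rceil$. For each structure:
\begin{enumerate}
\item Draw Gaussian configurations in $V$, of variance $1/\kappa_J$, until one is
allowed. This is an exact sample of $\mu_{\kappa_J}$.
\item For $j=J-1,\dots,1$ in turn, set the tether to $\kappa_j$ and run $m$
consecutive blocks of $n$ flights. After each block record
$\exp[-(\kappa_{j+1}-\kappa_j)|u|^2/2]$. Call the mean of these records $\hat r_j$.
\end{enumerate}
The estimate of $\ln\mathcal R_{\alpha\beta}$ is
\begin{equation}\label{est}
\sum_{j=1}^{J-1}\big[\ln\hat r_j(\beta)-\ln\hat r_j(\alpha)\big].
\end{equation}
No parameter is adjusted in response to the data.

\section{Results}\label{sec:res}

\subsection{Gaps and contacts}

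We first show that neither large nor small gaps can cluster strongly.

\begin{lemma}\label{large}
For any set $S$ of bonds and $h\ge0$,
$\Pr(g_b\ge h\text{ for all }b\in S)\le\exp(-h\sum_{b\in S}p_b)$.
\end{lemma}
\begin{proof}
By (S1) the logarithm of the left side is concave in $h$. At $h=0$ it vanishes and
has right derivative $-\sum_Sp_b$.
\end{proof}

In a free measure define the \emph{load} on site $i$ by
$\ell_i=\sum_{b\ni i}p_b+\kappa_i\av{|u_i|}$. For a uniform tether $\kappa\le1$,
Eq.~(\ref{apriori}) gives $\ell_i\le C$.

\begin{lemma}\label{small}
Take $k$ bonds, arranged in groups that have no site in common. Let each group be
either one bond with an endpoint of load at most $\ell$, or two non-parallel bonds
meeting at a site of load at most $\ell$. Then the joint density of the $k$ gaps is
at most $(C\ell)^k$.
\end{lemma}
\begin{proof}
For the $a$th bond there is a displacement $y_a$ of its designated site alone, with
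$|y_a|\le C$, that raises the $a$th gap by 1 and leaves the other $k-1$ unchanged. The
derivative of $\rho$ along $y_a$ consists of jumps at the walls and a tether term, so
its total variation is at most $C\ell$. The same bound holds for $\partial_a\rho_*$,
where $\rho_*$ is the joint density of the $k$ gaps. Since $\rho_*$ is unimodal along
lines,
\[
\int\max_{g_a}\rho_*\prod_{a'\ne a}dg_{a'}=\tfrac12\|\partial_a\rho_*\|\le C\ell .
\]
By Jensen's inequality the entropy of the $a$th gap, conditional on the others, is at
least $-\ln(C\ell)$. The joint entropy is at least the sum of these conditional
entropies. Now apply (S5).
\end{proof}

Consider a self-avoiding path of $k$ bonds, $k$ even, whose sites after the first
have loads at most $\ell$. Applying Lemma~\ref{small} to alternate bonds, and
integrating over a simplex, we obtain
\begin{equation}\label{path}
\Pr\Big(\sum_{b\in{\rm path}}g_b\le D\Big)\le(C\ell D/k)^{k/2}.
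\end{equation}

We also need to know that every bond takes part in collisions.

\begin{lemma}\label{contact}
There is a constant $p>0$ such that $p_b\ge p$ for all $b$, all uniform tethers
$0<\kappa\le1$, and all large $L$.
\end{lemma}
The proof is in Appendix~\ref{appA}.

\subsection{How it works: rigidity without restoring forces}

In this subsection averages refer to $\mu_\kappa$, and $G$ is its covariance matrix on
$V$. We aim to show that $G$ is at most a logarithmic multiple of $H^{-1}$, the
covariance of a harmonic crystal. The key is that a function vanishing on one wall of
$P_\alpha$ must have a small mean unless it has a large gradient.

\begin{lemma}\label{fried}
There is a constant $\kappa_0>0$ such that, if $0<\kappa\le\kappa_0$ and
$f\in H^1(P_\alpha)$ vanishes on the wall $g_b=0$, then
\[
\av f^2\le C\ln^2N\,\Big(1+\frac{\tr G}{N}\Big)\av{|\nabla f|^2}.
\]
\end{lemma}
\begin{proof}
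\emph{Reaching the wall.} Let $b=\{i,j\}$, and let $h<1$ be a small constant. Define
three events. $\mathcal N_b$ is the event $g_b<h$. $\mathcal J_b$ is the event that
$g_b<h$ and some bond at $i$, not parallel to $b$, also has a gap below $h$.
$\mathcal F_b$ is the event $\kappa|u_i|>1$. Put
$\mathcal A_b=\mathcal N_b\setminus(\mathcal J_b\cup\mathcal F_b)$.

On $\mathcal A_b$ we can move sphere $i$ toward $j$ until $g_b=0$, recentering to stay
in $V$. No other wall intervenes, and the density changes by a bounded factor.
Integrating $\nabla f$ along this move gives
\begin{equation}\label{local}
\av{f^2 1_{\mathcal A_b}}\le C\av{|\nabla f|^2}.
\end{equation}

Choose a family $\mathcal E$ of at least $cN$ translates of $b$, so far apart that the
translates of $i$ and its neighbors form disjoint sets. Let $S\subset\mathcal E$. For
$h$ small enough,
\begin{equation}\label{mgf}
\Big\langle\exp\Big(-\sum_S1_{\mathcal N_b}\Big)\Big\rangle\le e^{-ph|S|/2},\qquad
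\Big\langle\exp\sum_S1_{\mathcal J_b}\Big\rangle\le e^{ph|S|/32}.
\end{equation}
Indeed, expand each exponential as a product of terms linear in the indicators.
Lemmas~\ref{large} and \ref{contact} bound the first average by
$[e^{-1}+(1-e^{-1})e^{-ph}]^{|S|}$. Lemma~\ref{small} bounds the second by
$(1+Ch^2)^{|S|}$. Also $\Pr(\mathcal F_b)\le C\kappa$, by Eq.~(\ref{apriori}). These
estimates give $\Pr(\mathcal A_b)\ge ph/8$ when $\kappa_0$ is small.

\emph{A blurred observation.} For $1\le t\le1/\kappa$ let $Y=u+\sqrt t\,\xi$, with
$\xi$ an independent standard Gaussian in $V$. Let $\mu^Y$ be the law of $u$ given
$Y$. Call $Y$ \emph{good} if $\mu^Y(\mathcal A_b)\ge ph/8$. We claim that
\begin{equation}\label{bad}
\Pr(Y\text{ is not good})\le\frac Ct\Big(1+\frac{\tr G}N\Big).
\end{equation}
If $Y$ is not good, then $\mu^Y(\mathcal N_b)<ph/4$, or $\mu^Y(\mathcal J_b)>ph/16$,
or $\mu^Y(\mathcal F_b)>ph/16$. The last has probability at most $C\kappa\le C/t$. Let
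$S_1(Y)$ and $S_2(Y)$ be the sets of bonds in $\mathcal E$ for which the first and
second alternatives hold.

The relative entropy $I(Y)$ of $\mu^Y$ with respect to $\mu_\kappa$ satisfies
$I(Y)\ge\int X\,d\mu^Y-\ln\av{e^X}$ for every bounded $X$. With Eq.~(\ref{mgf}) this
gives $I(Y)\ge ph|S_1|/4$ and $I(Y)\ge ph|S_2|/32$. The mean of $I(Y)$ is the mutual
information of $u$ and $Y$, which is at most
$\frac12\ln\det(1+G/t)\le\tr G/2t$. By translation invariance each bond of
$\mathcal E$ is equally likely to lie in $S_1$, and likewise in $S_2$.
Equation~(\ref{bad}) follows.

\emph{Summing over scales.} By (S2), the variance of $f$ under $\mu^Y$ is at most
$t\int|\nabla f|^2d\mu^Y$. If $Y$ is good, the conditional mean $\bar f$ obeys
\[
\frac{ph}8\bar f^{\,2}\le2\Var(f\,|\,Y)+2\int_{\mathcal A_b}f^2d\mu^Y .
\]
With Eq.~(\ref{local}) we obtain
$\av{f^21_{\rm good}}\le Ct\av{|\nabla f|^2}$. The same argument without conditioning
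gives $\av{f^2}\le Ct_*\av{|\nabla f|^2}$, where $t_*=\min(1/\kappa,N^3)$ bounds the
Poincar\'e constant by (S2) and (S3).

Make one observation at each of the $O(\ln N)$ scales $t=1,2,4,\ldots\le t_*$. Split
$\av f$ according to the first scale whose observation is good. The scale $t=1$
contributes at most $C\av{|\nabla f|^2}^{1/2}$. By Cauchy--Schwarz, a scale $t>1$
contributes at most
\[
\big[Ct\av{|\nabla f|^2}\big]^{1/2}\,
\Pr(\text{not good at scale }t/2)^{1/2}.
\]
The event that no scale is good obeys the same bound, with $t$ twice the last scale.
By Eq.~(\ref{bad}), each term is at most $C[(1+\tr G/N)\av{|\nabla f|^2}]^{1/2}$.
Adding the terms proves the lemma.
\end{proof}

\begin{lemma}\label{rigid}
For $0\le\kappa\le\kappa_0$,
\[
G\le C\ln^6N\;H^{-1},\qquad\av{|u|^2}\le CN\ln^4N,\qquad
\Var|u|^2\le CN^{4/3}\ln^{13}N .
\]
\end{lemma}
\begin{proof}
By continuity we may take $\kappa>0$. Let $\sigma$ be the largest eigenvalue of the
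gap covariance $BGB^T$, with unit eigenvector $a$. Then $G\le\sigma H^{-1}$.

Solve the Neumann problem $-\mathcal L\phi=F$ with $F=\sum_ba_b(g_b-\av{g_b})$, and put
$f_b=B_b\cdot\nabla\phi$. The boundary condition says that $f_b$ vanishes on the wall
$g_b=0$. Integration by parts gives $\av{f_b}=\av{g_bF}=\sigma a_b$. By (S4),
$\sum_b\av{|\nabla f_b|^2}\le24\av{F^2}=24\sigma$. Summing Lemma~\ref{fried} over
bonds, we find
\begin{equation}\label{boot1}
\sigma\le C\ln^2N\,(1+\tr G/N).
\end{equation}

We now bound $\tr G$ by a smaller power of $\sigma$. By Eq.~(\ref{apriori}) and (S1),
$\tr HG=\sum_b\Var g_b\le CN$. Work in the eigenbasis of $H$, and put
$x=1/(1+\sigma)$. For $j\le xN$ use $G_{jj}\le\sigma/\lambda_j$. For the other modes
use the bound on $\tr HG$. Equation~(\ref{spec}) gives
\begin{equation}\label{boot2}
\tr G\le CN\big(\sigma x^{1/3}+x^{-2/3}\big)\le CN(1+\sigma)^{2/3}.
\end{equation}
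Equations~(\ref{boot1}) and (\ref{boot2}) together give $\sigma\le C\ln^6N$ and
$\tr G\le CN\ln^4N$.

The mean $\bar u=\av u$ is translation invariant, and $|B\bar u|^2\le CN$. Hence both
$|\bar u|^2$ and $\bar u\cdot H^{-1}\bar u$ are at most $CN$. This proves the second
claim. For the third, (S3) and Eq.~(\ref{spec}) give
\[
\Var|u|^2\le C\ln N\,(\tr G^2+\bar u\cdot G\bar u)
\le C\ln N\,(\sigma^2\tr H^{-2}+\sigma N)\le C\sigma^2N^{4/3}\ln N .\qedhere
\]
\end{proof}

\subsection{How it works: screening the boundary conditions}

A tether should confine correlations to distances of order $\kappa^{-1/2}$. The
obstacle is that a chain of touching spheres transmits a displacement without loss.
We deal with this by measuring distance in terms of the gaps themselves. Put
\begin{equation}
\kappa_*=L^{-2}\ln^{16}L,\qquad K=\ln^2L .
\end{equation}

\begin{lemma}\label{screen}
Take two boxes with all sides in $[L,2L]$, and a uniform tether
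$\kappa\in[\kappa_*,K]$. The values of $\av{|u|^2}/N$ in their free measures differ by
at most $L^{-10}$.
\end{lemma}
\begin{proof}
We change one side at a time. Suppose that the boxes differ only in direction $a$, and
fix a site $o$. It suffices to compare the averages of
$F=\min(|u_o|,L^2)^2$ to within $CL^{-40}$. The truncation costs only $O(e^{-cL})$, by
Eq.~(\ref{apriori}) and (S1).

Let $r_i$ be the periodic distance from $i$ to $o$ in the coordinate $x^a$. The window
$W=\{i:r_i<L/3\}$ is the same in both boxes. Raise the tether outside $W$ to
$\kappa+\lambda$, with $0\le\lambda\le L^{200}$. We show that the boxes agree at
$\lambda=L^{200}$, and that $\av F$ scarcely depends on $\lambda$.

\emph{The pinned end.} At $\lambda=L^{200}$, Eq.~(\ref{virial}) shows that all outer
displacements are below $\gamma=L^{-50}$, except with probability $O(L^{-97})$. Fix
such outer displacements. The allowed set for the window then lies between
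$(1-\gamma)P_0$ and $(1+\gamma)P_0$, where $P_0$ is the allowed set when the outer
displacements vanish. Dilating a set by a factor $z\ge1$ multiplies its centered
Gaussian measure by at most $z^{3N}$. The law in the window is therefore within
$CN\gamma$, in total variation, of a law common to both boxes. As $F\le L^4$, the two
averages differ by $O(L^{-43})$.

\emph{Lightly loaded shells.} Fix $\lambda$, and let $k=2\lceil\ln^3L\rceil$. For
$m=0,1,\ldots$ put $I_m=\{i:r_i\le m(k+1)\}$, and call $I_{m+1}\setminus I_m$ the $m$th
shell. At least $cL/k$ shells lie in $W$.

By Eq.~(\ref{virial}), the total load in $W$ is at most
$6N+\sqrt{3\kappa}\,N\le CL^3\ln L$. Each site shares its load, and its value of $r_i$,
with at least $L^2/q$ translates. So, with $\ell=Ck\ln L$ and $C$ large, at least half
of these shells contain no site of load above $\ell$. Call them \emph{light}, and let
$M\ge cL/k$ be their number.

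Let $\mathcal G$ be the event that $\sum(g_b)_+>D$ along every self-avoiding path of
$k$ bonds whose sites after the first lie in a light shell. There are at most $N12^k$
such paths. By Eq.~(\ref{path}), the choice $D=c/\ln L$ with $c$ small gives
\begin{equation}\label{Gc}
\Pr(\mathcal G^c)\le Ne^{-k}.
\end{equation}

\emph{Weights that follow the gaps.} Let $d(i,I_m)$ be the least value of
$\sum(g_b)_+$ over paths from $I_m$ to $i$. Define
\begin{equation}
\chi_i(u)=\exp\Big[\frac{\ln^2L}{M}\sum_{m\ {\rm light}}
\min\Big(1,\frac{d(i,I_m)}{D}\Big)\Big].
\end{equation}
Then $\chi_o=1$ and $1\le\chi_i\le e^{\ln^2L}$. Crucially, $\chi_i=\chi_j$ whenever the
bond $\{i,j\}$ has $g_b\le0$. Almost everywhere, $|\nabla\chi_i|/\chi_i$ is bounded by
a fixed power of $L$.

On $\mathcal G$ more is true. If $m$ is light and $d(i,I_m)\le D$, a shortest path has
fewer than $k$ bonds, so $i$ lies in $I_m$ or in the $m$th shell. Thus
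$\chi_i=e^{\ln^2L}$ outside $W$. Moreover, for each $i$ at most one term of the sum
varies with $u$, and its gradient is at most $C\sqrt k/D$. Hence
\begin{equation}\label{gradchi}
\frac{|\nabla\chi_i|^2}{\chi_i^2}\le\frac{C\ln^{15}L}{L^2}\le\frac\kappa2
\qquad\text{on }\mathcal G .
\end{equation}

\emph{The weighted estimate.} Temporarily replace the walls by the convex potential
$z\sum_b(g_b)_-^3$, and let $U$ be the resulting total energy. Solve
$-\mathcal L\phi=F-\av F$ on $\mathbb R^{3N}$, and put $w=\nabla\phi$. Differentiation
gives the Helffer--Sj\"ostrand equation
\begin{equation}
-\mathcal Lw+({\rm Hess}\,U)\,w=\nabla F .
\end{equation}
The diffusion generated by $\mathcal L$ contracts distances at rate $\kappa$. So
$|w|\le\sup|\nabla F|/\kappa\le2L^4$ everywhere.

Multiply the $i$th component of the equation by $\chi_i^2w_i$, sum, and average. A wall
contributes only where $g_b<0$. There $\chi_i=\chi_j$, so its contribution is
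$6z(g_b)_-\chi_i^2(B_b\cdot w)^2\ge0$. The diffusion term is
\[
\sum_i\av{\nabla(\chi_i^2w_i)\cdot\nabla w_i}\ge-\sum_i\av{|\nabla\chi_i|^2|w_i|^2}.
\]
Since $F$ depends only on $u_o$, we arrive at
\[
\kappa\sum_i\av{\chi_i^2|w_i|^2}\le\sum_i\av{|\nabla\chi_i|^2|w_i|^2}+4L^6 .
\]
Use Eq.~(\ref{gradchi}) on $\mathcal G$, and the crude bounds on its complement. This
gives, uniformly in $z$ and $\lambda$,
\begin{equation}\label{wout}
\sum_{i\notin W}\av{|w_i|^2}\le L^{C}\big[e^{-2\ln^2L}+\Pr(\mathcal G^c)\big].
\end{equation}

Finally,
\[
\frac{d\av F}{d\lambda}=-{\rm Cov}\Big(F,\tfrac12\sum_{i\notin W}|u_i|^2\Big)
=-\sum_{i\notin W}\av{w_i\cdot u_i}.
\]
Apply Cauchy--Schwarz and Eq.~(\ref{wout}), then let $z\to\infty$ at fixed $L$ and
$\lambda$. Probabilities and moments converge to their hard-wall values, for which
Eq.~(\ref{Gc}) holds and $\av{|u|^2}\le3N/\kappa$. For the hard-wall measure the
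covariance, and hence $d\av F/d\lambda$, is therefore smaller than every inverse power
of $L$. Integration over $0\le\lambda\le L^{200}$ completes the proof.
\end{proof}

\subsection{Entropies of the crystalline structures}

\begin{theorem}\label{th:size}
For every periodic stacking $\alpha$, the entropy $s_L(\alpha)$ has a limit
$s_\infty(\alpha)$ as $L\to\infty$ through multiples of $q$, and
\begin{equation}
|s_L(\alpha)-s_\infty(\alpha)|\le C\,\frac{\ln^{45}N}{N},\qquad N=L^3 .
\end{equation}
\end{theorem}
\begin{proof}
Compare the boxes of sides $L$ and $L'\in[L,2L]$, using the same $\kappa_*$ and $K$ for
both. The logarithm of the free partition function is
$\tilde\Phi(\kappa)=\Phi(\kappa)+\frac32\ln(2\pi/\kappa)$. Its derivative is
$-\frac12\av{|u|^2}$, averaged in the free measure. At the strong-tether end,
\[
\tilde\Phi(K)=\tfrac{3N}2\ln(2\pi/K)+O(Ne^{-K/4}).
\]
Integrate Lemma~\ref{screen} from $K$ down to $\kappa_*$. It follows that
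\[
\Psi=N^{-1}\big[\tilde\Phi(\kappa_*)-\kappa_*\tilde\Phi'(\kappa_*)\big]
\]
has the same value in the two boxes, up to $O(L^{-9})$.

It remains to remove the tether. In either box, Taylor's formula gives
\[
\Phi(0)=\Phi(\kappa_*)-\kappa_*\Phi'(\kappa_*)
+\int_0^{\kappa_*}\kappa\,\Phi''(\kappa)\,d\kappa .
\]
The first two terms equal $N\Psi+O(\ln L)$. Since $\Phi''=\frac14\Var|u|^2$,
Lemma~\ref{rigid} bounds the integral by
$C\kappa_*^2L^4\ln^{13}L=C\ln^{45}L$. Thus
$|s_L-s_{L'}|\le CL^{-3}\ln^{45}L$. Summing over successive doublings of $L$ proves
both convergence and the bound.
\end{proof}

\subsection{The cost of the switch}

A flight equilibrates at a rate that depends on neither $N$ nor $\kappa$.

\begin{lemma}\label{gap}
For every $\kappa>0$ the transition operator $Q$ of one flight is self-adjoint on
$L^2(\mu_\kappa)$. On functions of mean zero, $0\le Q\le3/4$.
\end{lemma}
Appendix~\ref{appB} gives a short proof of this version of the result of
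Ref.~\cite{EL}.

\begin{theorem}\label{th:cost}
Fix two periodic stackings $\alpha$ and $\beta$, and let $q$ be a common period.

(a) For large $N$ and $0<\delta\le1$, with probability at least $3/4$, the procedure
of Section~\ref{sec:weights} stops within
$N^2\delta^{-2}[\ln(N/\delta)]^{O(1)}$ operations and returns
$\ln\mathcal R_{\alpha\beta}$ to within $\delta$.

(b) For small $\varepsilon$ and any $0<\zeta<1$, the bulk difference
$s_\infty(\alpha)-s_\infty(\beta)$ can be found to within $\varepsilon$, with
probability at least $1-\zeta$, in
\[
\varepsilon^{-2}(\ln\varepsilon^{-1})^{O(1)}\ln(2/\zeta)
\]
operations.
\end{theorem}
\begin{proof}
\emph{The ends of the path.} The mean $\av{|u|^2}$ decreases with $\kappa$. By
Lemma~\ref{rigid} it is therefore at most $\Gamma$ for all $\kappa$. Hence
$0\le\Phi(0)-\Phi(\kappa_1)\le\theta\Gamma/2=\delta/20$. At $\kappa_J$ a Gaussian
configuration is a gateway with probability at least $1-\delta/100$. So the two values
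of $\Phi(\kappa_J)$ differ by at most $\delta/50$.

Put $r_j=Z(\kappa_{j+1})/Z(\kappa_j)$, the quantity estimated by $\hat r_j$. In view of
Eq.~(\ref{est}), it is enough to show that $|\sum_j\ln(\hat r_j/r_j)|\le\delta/4$ for
each structure.

\emph{Overlap of successive stages.} Write $\mu_j=\mu_{\kappa_j}$ and
$W_j=d\mu_{j+1}/d\mu_j$. Then $\hat r_j/r_j$ is the sample mean of $W_j$. By (S2),
$\Phi''(\kappa)\le\Gamma/\kappa$. Therefore
\[
\ln\int W_j^2d\mu_j=\Phi(2\kappa_{j+1}-\kappa_j)-2\Phi(\kappa_{j+1})+\Phi(\kappa_j)
\le\frac{(2j+1)^2\theta^2\Gamma}{j^2\theta}\le0.9\,\delta .
\]
So $W_j$ has variance at most $2\delta$, and second moment at most 3.

\emph{Equilibration.} Let $\eta=(3/4)^n\le T^{-20}$, and let $|f|\le U$. Start a block
of stage $j$ from the signed measure $f\mu_j$ or $f\mu_{j+1}$. By Lemma~\ref{gap}, the
result differs from the appropriate multiple of $\mu_j$ by at most $2U\eta$ in total
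variation norm. Later blocks cannot increase this error.

It follows that each recorded configuration has a law within $2T\eta$ of its target.
For two distinct records, and two functions bounded by $U$, the mean of the product is
within $4T\eta U^2$ of its value for independent exact samples.

\emph{Statistical error.} Truncate each $W_j$ at $U=T^3$. This changes its mean by at
most $3/U$ and does not increase its variance. It alters some record with probability
at most $3T/U^2+2T^2\eta$. Let $1+X_j$ be the truncated sample mean. The preceding
estimates give
\[
\Big\langle\Big(\sum_jX_j\Big)^2\Big\rangle,\quad\sum_j\av{X_j^2}
\;\le\;\frac{2\delta J}{m}+O(T^{-4})\;\le\;3\times10^{-4}\delta^2 .
\]
With probability at least $0.97$, no record is truncated and both $|\sum_jX_j|$ and
$\sum_jX_j^2$ are at most $\delta/8$. In that case
$|\sum_j\ln(1+X_j)|\le\delta/4$, as required.

\emph{Running time.} Let $c_j$ be the bound, from Eq.~(\ref{flight}), on the mean cost
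of an equilibrium block at stage $j$. Set the budget $\Lambda=1000\,m\sum_jc_j$, and
truncate the cost of each block at $\Lambda$. A block started from $\mu_j$ has mean
truncated cost at most $c_j$. For a block started from $\mu_{j+1}=W_j\mu_j$, we split
according to whether $W_j\le m$, and obtain $mc_j+3\Lambda/m$. This second case occurs
once per stage. The total truncated cost thus has mean at most
\[
2m\sum_jc_j+\Lambda\,(3J/m+2T^2\eta)\le\Lambda/100 .
\]
So the budget is exceeded with probability at most $0.01$. The initial Gaussian draw
succeeds at once with probability at least $0.99$.

Now $\sum_j(1+\kappa_j^{-1/2})\le J+\theta^{-1/2}(1+\ln J)$. Up to logarithms, this sum
and $J$ are both $(N/\delta)^{1/2}$, while $m$ is $N^{1/2}\delta^{-3/2}$. Hence
$\Lambda$ is $N^2\delta^{-2}$ up to logarithms. Adding the failure probabilities for
the two structures proves (a).

For (b), take $\delta=1$ and $N$ of order
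$\varepsilon^{-1}\ln^{46}\varepsilon^{-1}$, and divide the estimate by $N$. By
Theorem~\ref{th:size} the total error is at most $(1+C\ln^{45}N)/N\le\varepsilon$. Stop
any run that exceeds its budget, and take the median of $O(\ln(2/\zeta))$ independent
runs.
\end{proof}

\section{Discussion: review and prospects}\label{sec:disc}

We have been concerned with a model and with a method, and we take them in turn.

For the model, Theorem~\ref{th:size} improves the surface-order bound $N^{-1/3}$ to the
order $1/N$ suggested by harmonic theory \cite{Polson,Elser}, up to logarithms. It does
so for a system with no harmonic approximation of its own. It applies to all periodic
stackings, and so also to the entropy differences from which Mau and Huse \cite{MH}
extract interlayer couplings.

For the method, Theorem~\ref{th:cost} covers the errors that earlier lattice-switch
calculations could assess only empirically. The guarantee costs nothing in the
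exponent. In the multicanonical scheme of Ref.~\cite{BJAW}, a single-particle update
changes the overlap order parameter by a bounded amount. If the weights spread that
parameter evenly over a range proportional to $N$, as they are designed to do, then
using it as a trial function shows that relaxation takes at least $cN^2$ reversible
updates. With $\delta=1$, our entire calculation comes within logarithms of that lower
bound.

The limits of these results should be plain. They concern the close-packed limit, taken
before $N\to\infty$. At lower densities the allowed region is not convex, and our proofs
do not apply. They are also asymptotic. We have not evaluated the constants or tried to
reduce the powers of the logarithm, and the bounds are not numerically useful at the
sizes simulated so far. In particular, we offer no new numerical value of $\Delta s$ and
no proof that it favors {\it fcc}.

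Two extensions suggest themselves. One is to replace the worst-case constants by
measured quantities, so that a practical run could certify its own finite-size error.
The other is to move away from close packing. That would require a substitute for
convexity, which we have used at almost every step.

\appendix

\section{Every bond makes contact}\label{appA}

We prove Lemma~\ref{contact}, working in the free measure. Let $b=\{i,j\}$. Let $R$ be a
large even constant, and let $\mathcal B$ be the set of sites within $R$ bonds of $i$.
Write $d(i,x)$ for the least total gap along a path from $i$ to $x$, and put
$D=\ln^3R$. With probability at least $1/2$, all of the following hold:
\begin{enumerate}
\item[(i)] Every bond touching $\mathcal B$ has a gap in $[R^{-4},\ln^2R]$.
\item[(ii)] $d(i,x)\ge D$ for all $x\notin\mathcal B$.
\item[(iii)] $\kappa|u_x|\le R^2$ for all $x\in\mathcal B$.
\end{enumerate}
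Indeed, (i) fails with probability at most $CR^3(R^{-4}+e^{-c\ln^2R})$, by
Lemma~\ref{small} and (S1). Condition (ii) fails with probability at most
$12^R(CD/R)^{R/2}$, by Eq.~(\ref{path}). Condition (iii) fails with probability at most
$C/R$, by Eq.~(\ref{apriori}).

Starting from such a configuration, we close $b$ by moving only the spheres in
$\mathcal B$. The idea is to open a crack along a plane containing $b$. Choose a unit
vector $\nu$ perpendicular to $b$, with $|\nu\cdot n|\ge c$ for each bond direction $n$
at $i$ that is not parallel to $b$. Let $s_x\in\{0,\pm1\}$ be the sign of the
$\nu$-component of the lattice vector from $i$ to $x$. Put
$\psi_x=(1-d(i,x)/D)_+$, which vanishes outside $\mathcal B$. Displace each sphere $x$
by $A\,s_x\psi_x\,\nu$. The gap $g$ of the bond $\{x,y\}$ changes by
\[
\tfrac12A\,(n_{xy}\cdot\nu)\big[(s_x-s_y)(\psi_x+\psi_y)+(s_x+s_y)(\psi_x-\psi_y)\big].
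\]
The first term is nonnegative. The second is at least $-Ag/D$, since
$|\psi_x-\psi_y|\le g/D$.

Take $A=C\ln^2R$, with $C$ large, and then $R$ so large that $A\le D/2$. No gap is
reduced by more than half. The bonds at $i$ parallel to $b$ are unchanged. Every other
bond $\{i,y\}$ has $s_i=0$, $|s_y|=1$ and $\psi_y\ge1/2$, and so opens by at least
$cA/2\ge2\ln^2R$. Now move sphere $i$ toward $j$ until $g_b=0$. All the other gaps
touching $\mathcal B$ remain at least $R^{-4}/2$.

Condition on the spheres outside $\mathcal B$. The sum of the gaps touching $\mathcal B$
is then fixed. By (i) and Eq.~(\ref{korn}), the conditional polytope has diameter at
most $C(R)$. By (iii), the Gaussian factor varies over it by at most a factor $C(R)$.
Our construction shows that its wall $g_b=0$ contains a ball, within that hyperplane, of
radius $R^{-4}/4$. Its dimension depends only on $R$. So the conditional contact density
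is at least some $c(R)>0$. Averaging over the outer spheres gives $p_b\ge c(R)/2$.

\section{Relaxation in one flight}\label{appB}

We prove Lemma~\ref{gap}. The flux of phase-space measure through the walls is finite.
So, as usual for billiards, the reflected motion is defined for almost all initial data
and preserves the product of $\mu_\kappa$ with the Gaussian law of $v$. It defines a
unitary group, with skew-adjoint generator $\mathsf A$. Let $\Pi$ denote the average over
$v$. Averaging over the duration, and using velocity reversal, we find
\[
Q=\Pi\,(1-\mathsf A^2/\kappa)^{-1}\,\Pi .
\]
Thus $Q$ is self-adjoint and nonnegative.

Let $f(u)$ have mean zero and norm one, and solve the Neumann problem
$-\mathcal L\phi=f$. Then
\[
\mathsf A\phi=v\cdot\nabla\phi,\qquad
\mathsf A^2\phi=v\cdot({\rm Hess}\,\phi)\,v-\kappa u\cdot\nabla\phi .
\]
The second formula has no collision term, because the normal derivative of $\phi$
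vanishes. To justify it, approximate $\nabla\phi$ in $H^1$ by smooth vector fields. The
mean total jump at collisions, in any finite time, is bounded by a multiple of the
integral of the modulus of their normal component over the walls. This tends to zero by
the trace theorem.

Gaussian averaging, with (S2) and (S4), now gives
\[
\Pi\mathsf A^2\phi=-f,\qquad
\|\mathsf A\phi\|^2=\av{|\nabla\phi|^2}\le\frac1\kappa,\qquad
\|\mathsf A^2\phi\|^2=1+2\av{\|{\rm Hess}\,\phi\|^2}\le3 .
\]
Let $\omega^2$ be the spectral variable of $-\mathsf A^2$. Write
\[
\omega^2=\Big[\frac{\omega^2}{\kappa+\omega^2}\Big]^{1/2}
\big[\kappa\omega^2+\omega^4\big]^{1/2},
\]
and apply Cauchy--Schwarz:
\[
1=(f,-\mathsf A^2\phi)^2\le(f,(1-Q)f)\,
\big(\kappa\|\mathsf A\phi\|^2+\|\mathsf A^2\phi\|^2\big)\le4\,(f,(1-Q)f).
\]
Hence $(f,Qf)\le3/4$.

\begin{thebibliography}{99}
\bibitem{FL} D. Frenkel and A. J. C. Ladd, J. Chem. Phys. {\bf 81}, 3188 (1984).
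\bibitem{BJAW} A. D. Bruce, A. N. Jackson, G. J. Ackland and N. B. Wilding,
{\it Lattice-switch Monte Carlo}, arXiv:cond-mat/9910330.
\bibitem{BWA} A. D. Bruce, N. B. Wilding and G. J. Ackland, Phys. Rev. Lett. {\bf 79},
3002 (1997).
\bibitem{Moro} O. S. Moro, N. B. Wilding and V. Ballenegger, arXiv:2604.13249.
\bibitem{MH} S.-C. Mau and D. A. Huse, Phys. Rev. E {\bf 59}, 4396 (1999). We quote
their estimate as summarized in Ref.~\cite{Elser}.
\bibitem{Elser} V. Elser, Phys. Rev. E {\bf 89}, 052404 (2014).
\bibitem{Polson} J. M. Polson, E. Trizac, S. Pronk and D. Frenkel, J. Chem. Phys.
{\bf 112}, 5339 (2000).
\bibitem{SW} Z. W. Salsburg and W. W. Wood, J. Chem. Phys. {\bf 37}, 798 (1962).
\bibitem{volume} M. Dyer, A. Frieze and R. Kannan, J. ACM {\bf 38}, 1 (1991);
L. Lov\'asz and S. Vempala, J. Comput. Syst. Sci. {\bf 72}, 392 (2006); B. Cousins and
S. Vempala, SIAM J. Comput. {\bf 47}, 1237 (2018).
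\bibitem{Gu} A. Gu, B. Shi, K. Tian and H. Yang, arXiv:2610.23775.
\bibitem{homog} P. Dario, Electron. J. Probab. {\bf 24} (2019); S. Armstrong and W. Wu,
Commun. Pure Appl. Math. {\bf 75}, 349 (2022).
\bibitem{EL} A. Eberle and F. L\"orler, arXiv:2412.16710. See also H. Du, Q. Feng and
L. Zhu, arXiv:2608.17022.
\bibitem{HS} B. Helffer and J. Sj\"ostrand, J. Stat. Phys. {\bf 74}, 349 (1994);
J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{KL} B. Klartag and J. Lehec, Geom. Funct. Anal. {\bf 32}, 1134 (2022).
\bibitem{PB} A. Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973); C. Borell,
Ark. Mat. {\bf 12}, 239 (1974).
\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22}, 366 (1976).
\bibitem{Klartag} B. Klartag, {\it Logarithmic bounds for isoperimetry and slices of
convex sets}, Ars Inveniendi Analytica (2023). We state the result after a linear change
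of variables. The logarithm has since been removed (see P. Bizeul, B. Klartag and
J. Lehec, arXiv:2610.05474), but we do not need this.
\bibitem{Grisvard} P. Grisvard, {\it Elliptic Problems in Nonsmooth Domains} (Pitman,
1985), Chap.~3. For smooth convex domains the inequality is the weighted Reilly estimate
(see Ref.~\cite{EL}); it passes to polytopes by approximation.
\bibitem{BM} S. Bobkov and M. Madiman, IEEE Trans. Inf. Theory {\bf 57}, 4940 (2011).
\bibitem{AW} B. J. Alder and T. E. Wainwright, J. Chem. Phys. {\bf 31}, 459 (1959).
\end{thebibliography}

\end{document}
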